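\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\bS}{\boldsymbol{\Sigma}}

\begin{document}

\title[Pointclass preserving forcing]{Pointclass preserving forcing when $\Theta$ is singular}
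\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\AD^+$ and $V=L(\pow(\R))$. We prove that if $\Theta$ is singular, then some poset adds a subset of $\Theta$ and adds no set of reals; in particular, it preserves $\AD$. This answers a question of Ikegami and Trang. When $\Theta$ has countable cofinality, $\AD$ is the only hypothesis needed.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we force over a model of determinacy in which $\Theta$ is singular, and we add a subset of $\Theta$ while leaving every pointclass as it was. The construction settles the following problem, raised by Ikegami and Trang in \cite[Sections 1 and 6]{IT}.

\begin{question}[Q]
Assume $\ZF+\AD^++V=L(\pow(\R))$, and suppose that $\Theta$ is singular. Is there a poset which adds a new subset of $\Theta$ and preserves $\AD$?
\end{question}

Small posets never preserve determinacy. Chan and Jackson \cite{CJ} showed this for nontrivial wellorderable posets of size less than $\Theta$, and Ikegami and Trang \cite{IT} showed it for all nontrivial posets that are surjective images of $\R$. Also, by the Coding Lemma, a poset that preserves $\AD$ and adds no real can add no bounded subset of $\Theta$. So $\Theta$ is the first ordinal to which one may hope to add a subset without adding a real.

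Over $L(\R)$, Woodin preserved $\AD$ while adding a subset of a sufficiently large cardinal. Cunningham did so for any regular cardinal above $\Theta^+$ and asked about $\Theta$ itself (see the introduction of \cite{IT}). The best result so far is the following one, from \cite[Section 5]{IT}.

\begin{theorem}[Ikegami--Trang]\label{regular}
Assume $\AD^++V=L(\pow(\R))$. If $\Theta$ is regular, then some poset adds a new subset of $\Theta$ and adds no set of reals.
\end{theorem}

Their poset adds a Cohen subset of $\Theta$ to an inner model of choice. They also proved that when $\Theta$ is singular, the corresponding poset $\mathrm{Add}(\Theta,1)^{\HOD}$ destroys $\AD$.

Call a poset \emph{pointclass preserving} if its generic extensions have the same reals and the same sets of reals as the ground model. Such a poset preserves $\AD$. Our main theorem gives a positive answer to Question (Q) for every singular $\Theta$.

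\begin{theorem}\label{main}
Assume $\AD^++V=L(\pow(\R))$. If $\Theta$ is singular, then there is a pointclass preserving poset which adds a new subset of $\Theta$.
\end{theorem}

For countable cofinality the proof is much shorter and needs less.

\begin{theorem}\label{countable}
Assume $\AD$. If $\cf(\Theta)=\omega$, then there is a pointclass preserving poset which adds a new subset of $\Theta$.
\end{theorem}

The terms ``$\R$--complete'' and ``pointclass preserving'' come from Cunningham's study of scales in $K(\R)$ \cite{Cun}. A real premouse carries an \emph{$\R$--complete} measure, one that is closed under intersections indexed by $\R$. Such a measure settles one question about each real all at once. Iterating it therefore changes the large sets of the premouse but preserves its $\Sigma_1$--gaps and its internal pointclasses \cite[Sections 5 and 7]{Cun}. We aim for the same effect in a generic extension: the new set will be a sequence of ordinals chosen according to measures that behave as if they were $\R$--complete.

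There are two obstacles. First, no nonprincipal measure on an ordinal below $\Theta$ is $\R$--complete. We show that a sufficiently complete measure on sequences of ordinals is nevertheless $\R$--complete for \emph{definable} families (Theorem~\ref{defcomplete}), and this turns out to be enough.

Second, when $\cf(\Theta)>\omega$ the generic sequence has infinite initial segments, and these must lie in the ground model. So we need complete measures on infinite, and in general uncountable, products of ordinals. We take ordinals that begin a collectible $\Sigma_1$--gap in the sense of \cite[Section 4]{Cun}, relativized to a set of reals. At such an ordinal the new $\Sigma_1$ truths about reals provide a norm, and collection provides boundedness. We must select such norms for many pointclasses simultaneously, and Theorem~\ref{selection} does so without the axiom of choice. No fine structure is needed.

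Several of our tools are adapted from earlier work. The poset is a variant of the tree form of diagonal Prikry forcing (see \cite{Gitik}). Choiceless forcing from partition measures, and polarized partition relations for infinite sequences of cardinals, appear in \cite{Henle} and \cite{AHJ}. The game in Section~\ref{partition} follows Martin's method for proving partition relations, as used in \cite{KKMW}. The generic codes of Section~\ref{select} are a simple form of those of Kechris and Woodin \cite{KW}.

Section~\ref{towers} reduces both theorems to the existence of a suitable tower of measures, and Section~\ref{omega} proves Theorem~\ref{countable}. Section~\ref{definable} treats definable $\R$--completeness. The norms are selected in Section~\ref{select}, and the tower is built from them in Section~\ref{partition}. In Section~\ref{answer} we return to Question (Q).

\subsection{Preliminaries and notation}\label{prelims}

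Our base theory is $\ZF$. We write $\R={}^\omega\omega$, and $\Theta$ is the least nonzero ordinal that is not a surjective image of $\R$. Recall that $\AD$ implies countable choice for sets of reals and that $\Theta$ is a limit cardinal. We identify sequences of ordinals, and pairs of sets of ordinals, with sets of ordinals by G\"odel pairing. A set is $\OD_S$ if it is definable from $S$ and ordinals.

Fix an enumeration $\seq{f_e:e\in\R}$ of the continuous functions from $\R$ to $\R$ for which evaluation is projective. Wadge reducibility is written $\le_W$, and $A\oplus B$ is the join of $A$ and $B$. Wadge's Lemma says that under $\AD$ either $A\le_W B$ or $B\le_W\R\setminus A$.

The axiom $\AD^+$ includes $\DC_\R$, so under $\AD^+$ the Wadge ranks are defined and they form the ordinal $\Theta$. It also includes \emph{ordinal determinacy}: if $\eta<\Theta$, $\pi\colon{}^\omega\eta\to\R$ is continuous (with $\eta$ discrete) and $A\subseteq\R$, then the game on $\eta$ with payoff $\pi^{-1}[A]$ is determined. See \cite{Larson} for this background.

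If $E$ is a prewellordering of $\R$, let $\bS^1_1(E)$ be the class of sets that are boldface $\Sigma^1_1$ in $E$ and its complement. This class has universal sets.

\begin{fact}[Coding Lemma {\cite[7D]{Mosch}}]\label{coding}
Assume $\AD$. Let $\psi\colon\R\to\eta$ be onto, with associated prewellordering $E$, and let $Y\subseteq\R\times\R$. There is a $\bS^1_1(E)$ set $K\subseteq Y$ such that, for each $\xi<\eta$, if $Y$ contains a pair $(w,e)$ with $\psi(w)=\xi$, then so does $K$.
\end{fact}

In particular, every relation on $\eta$ is $\bS^1_1(E)$ in the codes, and $\pow(\eta)$ is a surjective image of $\R$. Hence quantifiers over $\eta$, over ${}^\omega\eta$ and over $\pow(\eta)$ can be replaced by real quantifiers, at the cost of using $E$ as a predicate.

\begin{fact}\label{woodin}
Assume $\AD^++V=L(\pow(\R))$.
\begin{enumerate}
\item[(a)] \textup{(Woodin; see \cite[Theorem 3.4]{CK})} If $S$ is a set of ordinals and $A\subseteq\R$ is $\OD_S$, then $A$ has an $\OD_S$ $\infty$--Borel code. That is, there are an $\OD_S$ set of ordinals $T$ and a formula $\varphi$ such that $A=\{x: L[T,x]\models\varphi(T,x)\}$.
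\item[(b)] \textup{(Woodin; see \cite[Sections 1 and 2]{IT})} If $\Theta$ is singular, then $\AD_\R$ holds and every set of reals is Suslin. Thus every set of reals has a scale, and every relation on $\R$ can be uniformized.
\item[(c)] \textup{(Solovay \cite[Lemma 2.2]{Sol})} If $\AD_\R$ holds, then for each $B\subseteq\R$ some set of reals is not ordinal definable from $B$ and a real.
\end{enumerate}
\end{fact}

For $B\subseteq\R$, consider the least admissible set having $\R$ and $B$ as elements. Let $\kappa(B)$ be its height, let $\Delta(B)$ consist of the sets of reals that belong to it, and let $\Gamma(B)$ consist of the sets of reals that are boldface $\Sigma_1$ over it. These are the sets hyperprojective in $B$ and inductive in $B$, respectively. In the language of \cite{Cun}, $\kappa(B)$ is the first ordinal that begins a collectible $\Sigma_1$--gap in the constructible hierarchy over $\R$ and $B$. The following is standard; see \cite[4C, 7C]{Mosch} and \cite[Chapter 9]{EIAS}.

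\begin{fact}\label{admissible}
Assume $\AD+\DC_\R$, and let $B\subseteq\R$.
\begin{enumerate}
\item[(a)] $\Delta(B)$ contains the Borel sets and is closed under Boolean operations, continuous preimages and real quantifiers. The class $\Gamma(B)$ has a Wadge complete set.
\item[(b)] $\kappa(B)<\Theta$, and the nonzero ordinals below $\kappa(B)$ are exactly the lengths of the prewellorderings of $\R$ in $\Delta(B)$.
\item[(c)] One can define, uniformly from $B$, a set $P_B\in\Gamma(B)$ and a map $\varphi_B$ from $P_B$ onto $\kappa(B)$ such that $\{e\in P_B:\varphi_B(e)\le\beta\}\in\Delta(B)$ for all $\beta<\kappa(B)$, and $\varphi_B$ is bounded below $\kappa(B)$ on every $\Delta(B)$ subset of $P_B$.
\end{enumerate}
\end{fact}

By (c), $\kappa(B)$ has uncountable cofinality. If $\Delta(B)=\Delta(B')$, then the two admissible sets coincide, so $\kappa(B)=\kappa(B')$ and $\Gamma(B)=\Gamma(B')$.

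\section{Towers and their posets}\label{towers}

No form of choice is used in this section. Fix an infinite regular cardinal $\lambda<\Theta$ and a sequence $\seq{\kappa_i:i<\lambda}$ of ordinals below $\Theta$. For $j\le k<\lambda$ put
\[Z_{j,k}=\prod_{j\le i<k}\kappa_i .\]
A \emph{stem} is an element $t$ of some $Z_{0,j}$, and then $\lh(t)=j$.

\begin{definition}
A \emph{tower} is a family $\seq{\nu_{j,k}:j<k<\lambda}$ with the following properties.
\begin{enumerate}
\item[(T1)] $\nu_{j,k}$ is an ultrafilter on $Z_{j,k}$ closed under intersections of length less than $\lambda$, and $\nu_{j,j+1}$ is nonprincipal.
\item[(T2)] If $j<k<l<\lambda$ and $Y\subseteq Z_{j,l}$, then $Y\in\nu_{j,l}$ if and only if
\[\{v\in Z_{j,k}:\{w\in Z_{k,l}: v\cup w\in Y\}\in\nu_{k,l}\}\in\nu_{j,k}.\]
\end{enumerate}
\end{definition}

Fix a tower, and let $t$ be a stem of length $j<k$. We say that \emph{almost every $k$--extension of $t$} lies in $Y$ if $\{v\in Z_{j,k}:t\cup v\in Y\}\in\nu_{j,k}$. For $k=j$ the phrase means that $t\in Y$. By (T2), if $j\le k\le l$ and almost every $k$--extension of $t$ lies in $Y$, then almost every $l$--extension $t'$ of $t$ satisfies $t'\res k\in Y$.

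\begin{definition}
A set $Y$ of stems is \emph{stable} if, whenever $t\in Y$ and $\lh(t)<k<\lambda$, almost every $k$--extension of $t$ lies in $Y$.

The poset $\PP$ of the tower consists of the pairs $(u,T)$ such that $T$ is a stable set of stems extending $u$, $u\in T$, and $t\res i\in T$ whenever $t\in T$ and $\lh(u)\le i\le\lh(t)$. We let $(u',T')\le(u,T)$ if $T'\subseteq T$.
\end{definition}

If $(u,T)$ and $(u,T')$ are conditions, then so is $(u,T\cap T')$. Thus conditions with the same stem are compatible. If $t\in T$ and $T_t=\{t'\in T:t\subseteq t'\}$, then $(t,T_t)\le(u,T)$.

\begin{lemma}\label{tree}
Let $Y$ be stable and $u\in Y$. Put
\[T(u,Y)=\{t\supseteq u: t\res i\in Y\text{ whenever }\lh(u)\le i\le\lh(t)\}.\]
Then $(u,T(u,Y))\in\PP$.
\end{lemma}

\begin{proof}
Only stability needs checking. Let $t\in T(u,Y)$ and $k>\lh(t)$. For each $i$ with $\lh(t)<i\le k$, almost every $k$--extension $t'$ of $t$ has $t'\res i\in Y$. There are fewer than $\lambda$ such $i$, so (T1) applies.
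\end{proof}

For a sentence $\varphi$ of the forcing language, let $Y_\varphi$ be the set of stems $t$ such that $(t,T)\Vdash\varphi$ for some $T$.

\begin{lemma}[Prikry property]\label{prikry}
The sets $Y_\varphi$ and $Y_{\neg\varphi}$ are stable, and they partition the set of stems.
\end{lemma}

\begin{proof}
They are disjoint because conditions with the same stem are compatible. If $(t,T)\Vdash\varphi$, then $T\subseteq Y_\varphi$. So $Y_\varphi$ is stable, and likewise $Y_{\neg\varphi}$.

\begin{claim}
If almost every $k$--extension of $t$ lies in $Y_\varphi$, for some $k\ge\lh(t)$, then $t\in Y_\varphi$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $Y^*$ be the set of stems $t$ for which there is such a $k$. We check that $Y^*$ is stable. Let $t\in Y^*$ with witness $k$, and let $l>\lh(t)$. If $l\le k$, then by (T2) almost every $l$--extension of $t$ lies in $Y^*$ with the same witness. If $l>k$, then by (T2) and the stability of $Y_\varphi$, almost every $l$--extension of $t$ lies in $Y_\varphi\subseteq Y^*$.

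Let $t\in Y^*$, and suppose that $(t',T')\le(t,T(t,Y^*))$ forces $\neg\varphi$. Since $t'\in Y^*$ and $T'$ is stable, $T'$ meets $Y_\varphi$. But $T'\subseteq Y_{\neg\varphi}$, a contradiction. Hence $(t,T(t,Y^*))\Vdash\varphi$.
\end{proof}

The Claim holds equally for $\neg\varphi$. Let $N$ be the set of stems in neither $Y_\varphi$ nor $Y_{\neg\varphi}$. As the $\nu_{j,k}$ are ultrafilters, the Claim shows that $N$ is stable. If $u\in N$, then no extension of $(u,T(u,N))$ decides $\varphi$, which is impossible. So $N$ is empty.
\end{proof}

\begin{definition}
The tower is \emph{eventually $\R$--complete} if for every function $t\mapsto A_t$ from stems to $\pow(\R)$ there is a $j_0<\lambda$ with this property: whenever $u$ is a stem and $j_0\le\lh(u)<k<\lambda$, the map $v\mapsto A_{u\cup v}$ is constant on a set in $\nu_{\lh(u),k}$.
\end{definition}

To see the reason for the name, let $\nu$ be an ultrafilter, let $Y_x\in\nu$ for each $x\in\R$, and put $A_v=\{x:v\in Y_x\}$. Then $\bigcap_xY_x\in\nu$ if and only if $v\mapsto A_v$ is constant on a set in $\nu$.

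\begin{theorem}\label{forcing}
Assume $\AD$. The poset of an eventually $\R$--complete tower is pointclass preserving and adds a new subset of $\Theta$.
\end{theorem}

\begin{proof}
Let $G$ be generic, and let $X$ be the union of the stems of its members. Every condition has extensions with stems of any greater length below $\lambda$, so $X\in\prod_{i<\lambda}\kappa_i$. Since the $\nu_{j,j+1}$ are nonprincipal, $X$ differs from each ground model sequence. By pairing, $X$ gives a new subset of $\Theta$.

Now let $\dot A$ be a name for a set of ground model reals. For each stem $t$ put
\[A_t=\{x\in\R: t\in Y_{\check x\in\dot A}\},\]
and let $j_0$ be given by eventual $\R$--completeness for this function. Suppose $j_0\le\lh(t)<k$. Almost every $k$--extension $t'$ of $t$ has the same set $A_{t'}$. For each single $x$, Lemma~\ref{prikry} shows that almost every $k$--extension $t'$ satisfies $x\in A_{t'}\Leftrightarrow x\in A_t$. So the common value is $A_t$.

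Let $(u,T)$ be any condition with $\lh(u)\ge j_0$; such conditions are dense. We have just shown that $Y=\{t\supseteq u:A_t=A_u\}$ is stable. Put $T'=T\cap T(u,Y)$. If an extension of $(u,T')$ with stem $t$ forces $\check x\in\dot A$, then $x\in A_t=A_u$. If it forces $\check x\notin\dot A$, then $x\notin A_t=A_u$. Therefore $(u,T')$ forces $\dot A=\check A_u$.

Thus $\PP$ adds no set of ground model reals. In particular it adds no subset of $\omega$, and so it adds no real and no set of reals.
\end{proof}

\section{Countable cofinality}\label{omega}

\begin{lemma}\label{small}
Assume $\AD$ and $\cf(\Theta)=\omega$. Every wellorderable family $\mathcal A\subseteq\pow(\R)$ has cardinality less than $\Theta$.
\end{lemma}

\begin{proof}
For $A\subseteq\R$ let $\delta(A)$ be the supremum of the lengths of the prewellorderings that are Wadge reducible to $A$. Sending $(e,x)$ to the rank of $x$ in $f_e^{-1}[A]$, when that set codes a prewellordering, maps a subset of $\R^2$ onto $\delta(A)$. So $\delta(A)<\Theta$.

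Suppose $\delta$ is unbounded on $\mathcal A$. Using a wellordering of $\mathcal A$, choose $A_n\in\mathcal A$ with $\sup_n\delta(A_n)=\Theta$. The join $A$ of the $A_n$ then has $\delta(A)\ge\Theta$, a contradiction.

Hence some prewellordering $C$ is not reducible to any member of $\mathcal A$. By Wadge's Lemma, each member of $\mathcal A$ has the form $f_e^{-1}[\R\setminus C]$. So $\mathcal A$, if nonempty, is a surjective image of $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{countable}]
Under $\AD$, the cardinals with the strong partition property are cofinal in $\Theta$ \cite{KKMW}; no use of $\DC$ is needed for this (see \cite[Section 2]{CJ}). On such a cardinal $\kappa$, the $\omega$--club filter is a nonprincipal $\kappa$--complete ultrafilter \cite[28.10]{Kana}.

Take an increasing sequence $\seq{\kappa_n:n<\omega}$ of these cardinals that is cofinal in $\Theta$. Let $\nu_{j,k}$ be the product of the $\omega$--club filters on $\kappa_j,\dots,\kappa_{k-1}$, with the lowest coordinate quantified first. This is a tower with $\lambda=\omega$, and $\nu_{j,k}$ is $\kappa_j$--complete.

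The set of stems is wellorderable. So by Lemma~\ref{small}, any function $t\mapsto A_t$ takes fewer than $\kappa_{j_0}$ values for some $j_0$. For $\lh(u)\ge j_0$, completeness makes $v\mapsto A_{u\cup v}$ constant almost everywhere. Thus the tower is eventually $\R$--complete, and Theorem~\ref{forcing} applies.
\end{proof}

\section{$\R$--completeness for definable families}\label{definable}

When $\lambda>\omega$ the stems cannot be wellordered, and the counting argument above is not available. This section supplies a replacement. For a set of ordinals $S$, let $\theta(S)$ be the order type of the nonempty $\OD_S$ sets of reals under the canonical wellordering of $\OD_S$.

\begin{theorem}\label{defcomplete}
Assume $\AD^++V=L(\pow(\R))$. Let $S$ be a set of ordinals, and let $Z$ be a family of sets of ordinals. Let $\nu$ be an $\OD_S$ ultrafilter on $Z$ that is closed under intersections of length $\theta(S)$. Then every $\OD_S$ function $v\mapsto A_v$ from $Z$ to $\pow(\R)$ is constant on a set in $\nu$.
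\end{theorem}

\begin{proof}
Let $\BB$ be the Vop\v{e}nka poset of nonempty $\OD_S$ sets of reals, ordered by inclusion. We identify $\BB$ with its copy on $\theta(S)$, which belongs to $\HOD_S$. For each real $x$, the filter $G_x=\{b\in\BB:x\in b\}$ is generic over $\HOD_S$, and $x=\dot x[G_x]$ for a name $\dot x\in\HOD_S$ that does not depend on $x$ (see \cite[Theorem 15.46]{Jech}). By the completeness of $\nu$,
\begin{equation}\label{const}
\text{every function from $Z$ to $\pow(\BB)$ is constant on a set in $\nu$.}
\end{equation}

\begin{claim}
For almost every $v$, each $\OD_{S,v}$ subset of $\BB$ is $\OD_S$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose not. For almost every $v$, let $D_v$ be the first $\OD_{S,v}$ subset of $\BB$ that is not $\OD_S$. The map $v\mapsto D_v$ is $\OD_S$, and by \eqref{const} it takes a single value $D$ almost everywhere. Then $D$ is definable from this map and $\nu$. So $D$ is $\OD_S$, a contradiction.
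\end{proof}

Fix $v$ as in the Claim. Every dense subset of $\BB$ in $\HOD_{S,v}$ lies in $\HOD_S$. Hence each $G_x$ is generic over $\HOD_{S,v}$. The set $A_v$ is $\OD_{S,v}$, so by Fact~\ref{woodin}(a) it has a code $(T,\varphi)$ with $T\in\HOD_{S,v}$.

Let $x\in A_v$. Some $b\in G_x$ forces over $\HOD_{S,v}$ that $L[T,\dot x]\models\varphi(T,\dot x)$. If $x'\in b$, then $b\in G_{x'}$, and so $x'\in A_v$. Thus $x\in b\subseteq A_v$. We have shown that for almost every $v$,
\[A_v=\bigcup\{b\in\BB:b\subseteq A_v\}.\]
By \eqref{const}, the set $\{b\in\BB:b\subseteq A_v\}$ is the same for almost every $v$.
\end{proof}

\begin{remark}
It matters that the points of $Z$ are sets of ordinals. Let $Z$ be the set of classes of reals modulo eventual equality. The comeager filter induces an $\OD$ ultrafilter on $Z$ that is closed under all wellordered intersections. Yet the map sending each class to itself, as a set of reals, is injective.
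\end{remark}

\begin{lemma}\label{bound}
Assume $\AD^++V=L(\pow(\R))$ and that $\Theta$ is singular. For each $\gamma<\Theta$, the ordinal $\theta^*(\gamma)=\sup\{\theta(S):S\subseteq\gamma\}$ is less than $\Theta$.
\end{lemma}

\begin{proof}
Let $x\mapsto S_x$ map $\R$ onto $\pow(\gamma)$. Like every set in $L(\pow(\R))$, this map is ordinal definable from some $B\subseteq\R$. By Fact~\ref{woodin}(b,c), there is a $C\subseteq\R$ that is not ordinal definable from $B$ and a real. So $C$ is not Wadge reducible to any $\OD_{S_x}$ set, and hence every such set is reducible to $\R\setminus C$. Send $(x,e)$ to the position of $f_e^{-1}[\R\setminus C]$ among the nonempty $\OD_{S_x}$ sets, when it is one of them. This maps a subset of $\R^2$ onto $\theta^*(\gamma)$.
\end{proof}

\section{Selecting sets of prescribed complexity}\label{select}

For the rest of the paper we assume $\AD^++V=L(\pow(\R))$ and that $\lambda=\cf(\Theta)$ is less than $\Theta$.

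\subsection{Generic codes}

The $\lambda$--Suslin sets form a surjective image of $\R$, so some $W\subseteq\R$ is not $\lambda$--Suslin. Fix a scale $\seq{\sigma_n:n<\omega}$ on $W$ in which the range of each norm is an ordinal. One of the norms has length greater than $\lambda$, and we may assume it is $\sigma_0$. Fix a cardinal $\eta<\Theta$ above the lengths of all the $\sigma_n$. Fix also a surjection $\psi\colon\R\to\eta$, with associated prewellordering $E$.

A subset of ${}^\omega\eta$ is \emph{comeager} if it contains the intersection of a sequence of dense open sets. Comeager sets are nonempty, since ${}^{<\omega}\eta$ is wellorderable. We write $\forall^*s$ for ``for comeager many $s\in{}^\omega\eta$.''

\begin{lemma}\label{codes}
There are a partial function $r\mapsto\|r\|$ from $\R$ to the ordinals and a sequence $\seq{r_i:i<\lambda}$ of continuous maps $r_i\colon{}^\omega\eta\to\R$ such that, for each $i<\lambda$, we have $\forall^*s\,(\|r_i(s)\|=i)$.
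\end{lemma}

\begin{proof}
Put $\|r\|=i$ if $r$ codes a tree on $\omega\times\omega$ whose projection is a subset of $W$ on which $\sigma_0$ has maximum value $i$. Let
\[T_i=\{(w\res n,\seq{\sigma_0(w),\dots,\sigma_{n-1}(w)}): w\in W,\ \sigma_0(w)\le i,\ n<\omega\}.\]
By the semicontinuity of scales, $p[T_i]=\{w\in W:\sigma_0(w)\le i\}$. Let $r_i(s)$ code the tree of all pairs $(a,m)$ of finite sequences of integers such that $(a,s\circ m)\in T_i$. The map $r_i$ is continuous, and the projection of this tree is contained in $p[T_i]$.

Given $i$, pick $w\in W$ with $\sigma_0(w)=i$. For comeager many $s$, the range of $s$ contains every $\sigma_n(w)$. For such $s$ the projection contains $w$, and so $\|r_i(s)\|=i$.
\end{proof}

A \emph{name} is a set $\tau\subseteq{}^{<\omega}\eta\times\omega\times\omega$. For $s\in{}^\omega\eta$ let
\[\tau(s)=\{(n,m):(s\res l,n,m)\in\tau\text{ for some }l<\omega\}.\]
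By the Coding Lemma there is an enumeration $\seq{\tau_x:x\in\R}$ of all names for which membership is projective in $E$ in the codes. Fix such an enumeration.

\begin{lemma}\label{names}
Let $h\colon{}^\omega\eta\to\R$ be continuous, and let $F\colon\R\to\R$ be any function. There is a name $\tau$ such that $\forall^*s\,(\tau(s)=F(h(s)))$.
\end{lemma}

\begin{proof}
Players I and II alternately play nonempty members of ${}^{<\omega}\eta$, whose concatenation is $s$. With her $n$th move, II also plays an integer $y(n)$. She wins if $y=F(h(s))$. By ordinal determinacy this game is determined.

Consider any strategy for I. There is a countably infinite $a\subseteq\eta$ such that the strategy plays within $a$ as long as II does. Every subset of the Polish space ${}^\omega a$ has the Baire property. So there are dense open sets $O_n\subseteq{}^\omega a$ such that $F\circ h$ is continuous on $\bigcap_nO_n$. With her $n$th move, II can enter $O_n$, fix the $n$th value of $F\circ h$ on $\bigcap_nO_n$, and play that value. This defeats the strategy. Therefore II has a winning strategy.

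We now argue as usual for Banach--Mazur games, using a wellordering of ${}^{<\omega}\eta$. Recursively choose maximal antichains $M_n\subseteq{}^{<\omega}\eta$. To each $p\in M_n$ attach a position of $n+1$ rounds that follows II's strategy and whose moves concatenate to $p$. Do this so that each position attached to $M_{n+1}$ extends one attached to $M_n$. Let $\tau$ consist of the triples $(p,n,m)$ such that $p\in M_n$ and $m$ is the last integer that II plays in the position attached to $p$. Comeager many $s$ have an initial segment in every $M_n$. For such $s$ the attached positions form a run won by II, and so $\tau(s)=F(h(s))$.
\end{proof}

\subsection{The pointclasses}\label{classes}

Fix an increasing sequence $\seq{\alpha_i:i<\lambda}$ cofinal in $\Theta$. We define $\gamma_i$, $\rho_i$, $\kappa_i$, $\Delta_i$ and $\Gamma_i$ by recursion on $i<\lambda$. Let $\gamma_i$ be the least cardinal above $\eta$, $\alpha_i$ and all $\kappa_{i'}$ with $i'<i$. Let $\rho_i$ be the least Wadge rank of a selfdual set $U$ such that
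\begin{enumerate}
\item[(i)] $E\le_WU$;
\item[(ii)] every set in $\bigcup_{i'<i}\Gamma_{i'}$ is Wadge reducible to $U$;
\item[(iii)] $\kappa(U)>\theta^*(\gamma_i)$.
\end{enumerate}
Since $i<\cf(\Theta)$, we have $\gamma_i<\Theta$, and such a $U$ exists by Lemma~\ref{bound}. All sets of rank $\rho_i$ are Wadge equivalent. So we may put
\[\kappa_i=\kappa(U),\qquad\Delta_i=\Delta(U),\qquad\Gamma_i=\Gamma(U),\]
where $U$ is any one of them. Note that $\lambda<\eta<\kappa_i$, and that $\Delta_j\subseteq\Delta_i$ for $j\le i$.

This recursion chooses pointclasses, but it does not choose sets of reals in them. The next theorem does so on each proper initial segment of $\lambda$.

\begin{theorem}\label{selection}
For each $k<\lambda$ there is a sequence $\seq{B_i:i<k}$ of sets of reals such that $\Delta(B_i)=\Delta_i$ for all $i<k$.
\end{theorem}

\begin{proof}
Fix a set $D$ of Wadge rank greater than $\rho_k$. By uniformization there is a function $z\colon\R\to\R$ such that the set $U_r=f_{z(r)}^{-1}[D]$ has rank $\rho_i$ whenever $\|r\|=i<k$. For $i<k$ define
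\[H_i=\{x\in\R:\forall^*s\,(\tau_x(s)\in U_{r_i(s)})\},\qquad B_i=H_i\oplus E.\]
This defines the whole sequence. It remains to compute each $\Delta(B_i)$, and for that we may fix $i$ and a set $U$ of rank $\rho_i$.

By uniformization there are functions $e,e'\colon\R\to\R$ such that
\[U_r=f_{e(r)}^{-1}[U]\quad\text{and}\quad U=f_{e'(r)}^{-1}[U_r]\qquad\text{whenever }\|r\|=i.\]
Lemma~\ref{names} gives names $\varepsilon$ and $\varepsilon'$ with $\varepsilon(s)=e(r_i(s))$ and $\varepsilon'(s)=e'(r_i(s))$ for comeager many $s$. By Lemma~\ref{codes},
\begin{equation}\label{upper}
x\in H_i\iff\forall^*s\,\bigl(\tau_x(s)\in\R\text{ and }f_{\varepsilon(s)}(\tau_x(s))\in U\bigr).
\end{equation}
We claim also that
\begin{equation}\label{lower}
y\in U\iff(\exists x\in H_i)\,\forall^*s\,\bigl(\tau_x(s)=f_{\varepsilon'(s)}(y)\bigr).
\end{equation}
Suppose $y\in U$. Applying Lemma~\ref{names} to the function $r\mapsto f_{e'(r)}(y)$, we get an $x$ with $\tau_x(s)=f_{e'(r_i(s))}(y)$ for comeager many $s$. This value lies in $U_{r_i(s)}$ whenever $\|r_i(s)\|=i$, so $x\in H_i$. Conversely, let $x$ witness the right side of \eqref{lower}. Choose $s$ in all the relevant comeager sets. Then $\|r_i(s)\|=i$ and $f_{e'(r_i(s))}(y)=\tau_x(s)\in U_{r_i(s)}$, so $y\in U$.

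The quantifier $\forall^*s$ asserts the existence of a subset of $\omega\times{}^{<\omega}\eta$, followed by a universal quantifier over ${}^\omega\eta$. So by the remarks after Fact~\ref{coding}, \eqref{upper} shows that $H_i$ is projective in $U$ and $E$. Likewise \eqref{lower} shows that $U$ is projective in $H_i$ and $E$. Since $E\le_WU$, we conclude that $\Delta(B_i)=\Delta(U)=\Delta_i$.
\end{proof}

\section{A tower of partition measures}\label{partition}

We now use the notation of Section~\ref{towers} for the sequence $\seq{\kappa_i:i<\lambda}$ defined in subsection~\ref{classes}.

Let $j<k<\lambda$, and let $\vec C=\seq{C_i:j\le i<k}$, where each $C_i$ is club in $\kappa_i$. We write $[\vec C]$ for the set of $t\in\prod_iC_i$ that have \emph{uniform cofinality $\omega$}. This means that there is a sequence $\seq{u_n:n<\omega}$ in $Z_{j,k}$ such that, for every $i$, the ordinals $u_n(i)$ increase strictly to $t(i)$. The set $[\vec C]$ is nonempty, since we can let $u_n(i)$ be the $n$th element of $C_i$.

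\begin{theorem}\label{polarized}
Let $j<k<\lambda$ and $\zeta<\kappa_j$. Every function $h\colon Z_{j,k}\to\zeta$ is constant on $[\vec C]$ for some sequence $\vec C$ of clubs.
\end{theorem}

\begin{proof}
Let $I=[j,k)$. By Theorem~\ref{selection} and Fact~\ref{admissible}(c), there is a sequence $\seq{(P_i,\varphi_i):i\in I}$ with these properties. The set $P_i$ is in $\Gamma_i$, and $\varphi_i$ maps $P_i$ onto $\kappa_i$. The initial segments $\{e\in P_i:\varphi_i(e)\le\beta\}$ are in $\Delta_i$, and $\varphi_i$ is bounded on each $\Delta_i$ subset of $P_i$.

Let $Q\subseteq\R^3$ be a $\bS^1_1(E)$ set that is universal for $\bS^1_1(E)$ subsets of $\R^2$. For $a\in\R$ and $i\in I$ put
\[Q(a,i)=\{e:\exists w\,(\psi(w)=i\text{ and }(a,w,e)\in Q)\}.\]
Say that $a$ is \emph{good at $i$} if $\emptyset\ne Q(a,i)\subseteq P_i$. In that case let $|a|_i=\sup\varphi_i[Q(a,i)]$. Since $Q(a,i)\in\Delta_i$, we have $|a|_i<\kappa_i$. By the Coding Lemma, every $u\in Z_{j,k}$ has a \emph{code}: a real $a$ that is good at each $i\in I$ and has $|a|_i=u(i)$.

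\begin{claim}
For each $i\in I$, the set of reals that are good at every $i'\in[j,i)$ belongs to $\Delta_i$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $U$ have rank $\rho_i$. By condition (ii) of subsection~\ref{classes}, each $P_{i'}$ with $j\le i'<i$ has the form $f_c^{-1}[U]$. The Coding Lemma gives a $\bS^1_1(E)$ set $K$ of pairs $(w,c)$ with $\psi(w)\in[j,i)$ and $P_{\psi(w)}=f_c^{-1}[U]$, such that every $i'\in[j,i)$ occurs as some $\psi(w)$. Then ``$\psi(w)\in[j,i)$ and $e\in P_{\psi(w)}$'' is equivalent to
\[\exists (w',c)\in K\,(\psi(w')=\psi(w)\text{ and }f_c(e)\in U).\]
So this relation is projective in $U$ and $E$, and hence so is the set in the Claim.
\end{proof}

Regard each real $a$ as a sequence $\seq{a_n:n<\omega}$ of reals. For $\xi<\zeta$, define a game $G_\xi$ on $\omega$ in which I builds a real $a$ and II builds a real $b$.
\begin{itemize}
\item Suppose that for some $(i,n)\in I\times\omega$ one of $a_n$, $b_n$ is not good at $i$. Take the lexicographically least such pair. Then I loses if $a_n$ is not good at $i$, and otherwise II loses.
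\item If there is no such pair, define the \emph{outcome} $t\in Z_{j,k}$ by
\[t(i)=\sup_n\max(|a_n|_i,|b_n|_i).\]
Then II wins if and only if $h(t)=\xi$.
\end{itemize}
Each $G_\xi$ is determined. Since $\zeta<\kappa_j$, there is a prewellordering of length $\zeta$ in $\Delta_j$. So the Coding Lemma gives a set $\mathcal S\in\Delta_j$ of strategies such that each member of $\mathcal S$ is winning, for one of the players, in some $G_\xi$, and each $G_\xi$ has a winning strategy in $\mathcal S$.

For $\sigma\in\mathcal S$, let $\sigma[a]$ be the real that $\sigma$ builds when its opponent builds $a$. Because $\sigma$ is winning, the first rule of the game gives:
\begin{equation}\label{respond}
\begin{gathered}
\text{if $a_m$ is good at $i'$ for all $(i',m)\le_{\mathrm{lex}}(i,n)$,}\\
\text{then $\sigma[a]_n$ is good at $i$.}
\end{gathered}
\end{equation}

For $i\in I$, $n<\omega$ and $\beta<\kappa_i$, let $O(i,n,\beta)$ be the set of reals $a$ such that
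\begin{itemize}
\item every $a_m$ is good at every $i'\in[j,i)$, and
\item $\emptyset\ne Q(a_m,i)\subseteq\{e\in P_i:\varphi_i(e)\le\beta\}$ for all $m\le n$.
\end{itemize}
By the Claim, $O(i,n,\beta)\in\Delta_i$. Therefore the set
\[\bigcup\{Q(\sigma[a]_n,i):\sigma\in\mathcal S,\ a\in O(i,n,\beta)\}\]
belongs to $\Delta_i$, and by \eqref{respond} it is contained in $P_i$. Let $g_i(n,\beta)<\kappa_i$ be the supremum of $\varphi_i$ on this set. Put
\[C_i=\{\alpha<\kappa_i:\alpha\text{ is a limit ordinal and }g_i(n,\beta)<\alpha\text{ for all $n<\omega$ and $\beta<\alpha$}\}.\]
The function $g_i$ is nondecreasing in $\beta$ and $\cf(\kappa_i)>\omega$, so $C_i$ is club.

Let $t\in[\vec C]$, as witnessed by $\seq{u_n:n<\omega}$. Choose $a$ so that each $a_n$ is a code for $u_n$. Then $a\in O(i,n,u_n(i))$ for all $i$ and $n$. So for every $\sigma\in\mathcal S$, the real $\sigma[a]_n$ is good at $i$ and
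\[|\sigma[a]_n|_i\le g_i(n,u_n(i))<t(i).\]
Hence $t$ is the outcome of the run in which $a$ is played against $\sigma$.

Thus every member of $[\vec C]$ is an outcome of every strategy in $\mathcal S$. Take $t\in[\vec C]$, put $\xi=h(t)$, and let $\sigma\in\mathcal S$ be winning in $G_\xi$. Since $t$ is an outcome of $\sigma$, the strategy $\sigma$ is for II. Then $h(t')=\xi$ for all $t'\in[\vec C]$.
\end{proof}

\begin{definition}
For $j<k<\lambda$, let $\nu_{j,k}$ be the collection of subsets of $Z_{j,k}$ that contain $[\vec C]$ for some sequence $\vec C$ of clubs.
\end{definition}

The sets selected in Theorem~\ref{selection} play no part in this definition. The whole family $\seq{\nu_{j,k}:j<k<\lambda}$ is definable from $\seq{\kappa_i:i<\lambda}$.

\begin{corollary}\label{istower}
The family $\seq{\nu_{j,k}:j<k<\lambda}$ is a tower, and each $\nu_{j,k}$ is $\kappa_j$--complete.
\end{corollary}

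\begin{proof}
Clubs can be intersected coordinatewise, so $\nu_{j,k}$ is a filter. It is an ultrafilter by Theorem~\ref{polarized} with $\zeta=2$.

Let $\seq{Y_\xi:\xi<\beta}$ be a sequence of sets in $\nu_{j,k}$, where $\beta<\kappa_j$. Let $h(t)$ be the least $\xi$ with $t\notin Y_\xi$, and let $h(t)=\beta$ if there is none. By Theorem~\ref{polarized}, $h$ is constant on some $[\vec C]$. This set meets each $Y_\xi$, so the constant value is $\beta$. Thus $\nu_{j,k}$ is $\kappa_j$--complete. Since $\kappa_j>\lambda$, and since $\nu_{j,j+1}$ gives measure one to every final segment of $\kappa_j$, (T1) holds.

For (T2), suppose $[\vec C]\subseteq Y\subseteq Z_{j,l}$. If $v\in[\vec C\res[j,k)]$ and $w\in[\vec C\res[k,l)]$, then $v\cup w\in[\vec C]$. This gives the forward implication. The converse follows by applying it to the complement of $Y$.
\end{proof}

\section{The answer to Question (Q)}\label{answer}

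\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{forcing}, it is enough to show that the tower of Corollary~\ref{istower} is eventually $\R$--complete. Let $t\mapsto A_t$ be a function from stems to $\pow(\R)$.

Since $V=L(\pow(\R))$, this function and the tower are both ordinal definable from one set of reals. That set is definable from the tree of a scale on it. So the function and the tower are ordinal definable from a bounded set $S_0\subseteq\Theta$. Choose $j_0<\lambda$ with $S_0\subseteq\gamma_{j_0}$.

Let $u$ be a stem of length $j\ge j_0$, and let $j<k<\lambda$. The cardinal $\gamma_j$ is at least $\gamma_{j_0}$, and it exceeds $\lambda$ and every $\kappa_i$ with $i<j$. Hence the pair $(S_0,u)$ is coded by a set $S\subseteq\gamma_j$. Both $\nu_{j,k}$ and the map $v\mapsto A_{u\cup v}$ are $\OD_S$. By condition (iii) of subsection~\ref{classes},
\[\theta(S)\le\theta^*(\gamma_j)<\kappa_j,\]
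and $\nu_{j,k}$ is $\kappa_j$--complete. The points of $Z_{j,k}$ are sequences of ordinals. So Theorem~\ref{defcomplete} shows that $v\mapsto A_{u\cup v}$ is constant on a set in $\nu_{j,k}$.
\end{proof}

Together with Theorem~\ref{regular}, this removes every assumption on the cofinality of $\Theta$. Table~\ref{summary} lists the cases.

\begin{corollary}
Assume $\AD^++V=L(\pow(\R))$. Then some poset adds a new subset of $\Theta$ and leaves $L(\pow(\R))$ unchanged. In particular, it preserves $\AD$.
\end{corollary}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
\textsc{Cofinality of $\Theta$}&\textsc{Hypothesis}&\textsc{Result}\\ \hline\hline
$\omega$&$\AD$&Theorem~\ref{countable}\\ \hline
uncountable, less than $\Theta$&$\AD^++V=L(\pow(\R))$&Theorem~\ref{main}\\ \hline
$\Theta$&$\AD^++V=L(\pow(\R))$&Ikegami--Trang \cite{IT}\\ \hline
\end{tabular}
\medskip
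\caption{Adding a subset of $\Theta$ by a pointclass preserving poset.}\label{summary}
\end{table}

We do not know whether $\AD$ alone suffices in the second row of the table.

\begin{thebibliography}{99}

\bibitem{AHJ} A.~W. Apter, J.~M. Henle and S.~C. Jackson, \emph{The calculus of partition sequences, changing cofinalities, and a question of Woodin}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem{CK} A.~E. Caicedo and R.~Ketchersid, \emph{A trichotomy theorem in natural models of $\AD^+$}, Set Theory and Its Applications, Contemp. Math. 533, Amer. Math. Soc., 2011.

\bibitem{CJ} W.~Chan and S.~Jackson, \emph{The destruction of the axiom of determinacy by forcings on $\R$ when $\Theta$ is regular}, arXiv:1903.07005.

\bibitem{Cun} D.~W. Cunningham, \emph{Scales and the fine structure of $K(\R)$. Part III: Scales of minimal complexity}, arXiv:math/0605449.

\bibitem{Gitik} M.~Gitik, \emph{Prikry-type forcings}, Handbook of Set Theory, Springer, 2010, 1351--1447.

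\bibitem{Henle} J.~M. Henle, \emph{Magidor-like and Radin-like forcing}, Ann. Pure Appl. Logic \textbf{25} (1983).

\bibitem{IT} D.~Ikegami and N.~Trang, \emph{Preservation of AD via forcings}, arXiv:2304.00449.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kana} A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{KKMW} A.~S. Kechris, E.~M. Kleinberg, Y.~N. Moschovakis and W.~H. Woodin, \emph{The axiom of determinacy, strong partition properties and nonsingular measures}, Cabal Seminar 77--79, Lecture Notes in Math. 839, Springer, 1981.

\bibitem{KW} A.~S. Kechris and W.~H. Woodin, \emph{Generic codes for uncountable ordinals, partition properties, and elementary embeddings}, Games, Scales, and Suslin Cardinals: The Cabal Seminar, Volume I, Cambridge Univ. Press, 2008.

\bibitem{Larson} P.~B. Larson, \emph{Extensions of the Axiom of Determinacy}, Amer. Math. Soc., 2023.

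\bibitem{EIAS} Y.~N. Moschovakis, \emph{Elementary Induction on Abstract Structures}, North-Holland, 1974.

\bibitem{Mosch} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

\bibitem{Sol} R.~M. Solovay, \emph{The independence of DC from AD}, Cabal Seminar 76--77, Lecture Notes in Math. 689, Springer, 1978.

\end{thebibliography}

\end{document}
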